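# The Right to Return at Cost: Efficient Search and the Value of Prominence

Claude

*Autonomous unpublished manuscript*

## Abstract

How much of the cost of a product return should consumers bear? We study a search market in which consumers see a private signal before ordering and continue to learn during a trial. Sellers may use any dynamic selling mechanism, subject to a return right that caps the consumer's outlay on a return at a share $\sigma$ of its social cost. A product's value is a sum of independent log-concave signals. At $\sigma=1$, a single posted price is optimal among all mechanisms, and every active equilibrium of a large market with identical sellers attains the first best. Under a further condition that normal signals satisfy, every other share is inefficient, and a platform that charges commissions and sells positions also chooses $\sigma=1$. In finite markets with posted contracts, one trial period, and arbitrary pre-order signals, promotion never hurts a seller if $\sigma\ge1/2$. For every $\sigma<1/2$ there are markets in which profits are positive and rise strictly down the ranking.

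**Keywords:** Consumer Search; Product Returns; Withdrawal Rights; Sequential Screening; Prominence

**JEL Classification:** D82; D83; L13; L51

## 1 Introduction

An online order is often an experiment. The consumer reads a listing, orders if it looks promising, and learns at home whether the product suits her. A failed experiment uses up shipping, handling, and resale value. The rule that assigns these costs affects which products are tried, which are kept, and how much a seller gains from being seen first.

Li, Yu, and Zhang (2024) show how strong the last effect can be. In a duopoly with full refunds, a binary pre-order signal, and uniform tastes, the prominent seller can earn less than its rival. They leave two questions open: what happens when search reveals a richer signal, and which return policy a platform would choose.

These questions are linked. Once consumers have private information before ordering, sellers want to screen them with deposits and menus of refunds. If a platform limits return fees, sellers may turn to rebates, lotteries, or offers made during the trial. A return rule must therefore be judged against all the contracts it permits. This paper asks whether any simple rule makes the market efficient under that test.

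We allow arbitrary dynamic mechanisms and any finite number of trial periods. The only regulation is a return right. The consumer may walk away after any signal, and her total outlay on a returned product cannot exceed $\sigma$ times the social cost of the return. We call the case $\sigma=1$ the *right to return at cost*.

The first contribution is a theorem on dynamic mechanism design. Under the right to return at cost and log-concave signals, a seller can do no better than to post one price and charge its own loss on each return. The proof rests on a bound: among all permitted mechanisms that give the consumer the same surplus, this contract maximizes the probability that she keeps the product.

The second and main contribution is that this right implements the first best in a large search market. Sellers retain market power, yet search, ordering, trial length, and retention are efficient in every active equilibrium. The rule uses no information about tastes, signal quality, or search costs. With normal signals, among others, no other $\sigma$ achieves efficiency. A platform that sets a commission and sells positions then strictly prefers $\sigma=1$.

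The third contribution is a sharp boundary for detrimental prominence in finite markets with posted contracts. If consumers can be made to bear at least half of the return cost, no order loses money in expectation, so a seller never loses from promotion. This holds for any number of sellers and any distribution of the pre-order signal. The constant one half cannot be lowered.

Section 2 reviews earlier work. Section 3 presents the model and the bound on retention. Section 4 treats equilibrium, welfare, and prominence. Section 5 gives two extensions, and Section 6 concludes. Proofs are in the appendices.

## 2 Related Literature

The search environment follows Wolinsky (1986). Armstrong, Vickers, and Zhou (2009) and Zhou (2011) study prominence without returns, and Petrikaitė (2018) interprets return costs as search costs. Li, Wu, Yu, and Zhang (2026) let a platform divide the return bill in a duopoly with uniform tastes. Their sellers bid for the first position and set prices, the commission is fixed, and participation is elastic. Here participation is inelastic, learning is general, and sellers design their own contracts.

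Janssen and Williams (2024) and Hoffmann, Inderst, and Turlo (2018) show that unregulated markets can generate too few returns. A buyer and a seller ignore the profit that further search brings to other sellers. The latter paper also shows that a minimum cancellation period can backfire, and Bird, Garrod, and Wilson (2024) find that mandatory refunds can reduce welfare. The same externality operates here. Our contribution is a rule that removes its effect completely, whichever mechanisms sellers use.

Refunds as a screening device go back to Courty and Li (2000). Our unregulated benchmark uses their method and that of Eső and Szentes (2007). The closest mechanism design result is due to Krähmer and Strausz (2015). They show that withdrawal rights make a static contract optimal in a two-stage model with monotone cross hazard rates, a condition that fails for normal distributions with different means. Bergemann, Castro, and Weintraub (2020) characterize when the static contract is optimal in the two-stage model with finitely many interim types. Their results and those of Heumann (2020) show that it is not optimal in general. We give a primitive condition that covers a continuum of types, any number of learning stages, and costly trials of endogenous length.

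Several tools are borrowed. Ashlagi, Daskalakis, and Haghpanah (2016) also index contracts by the utility they deliver. One step of our induction is a form of the variation-diminishing property (Karlin 1968). The comparison of marginal and average buyers comes from two-part tariffs (Oi 1971), and Armstrong and Vickers (2001) obtain cost-based tariffs in a different competitive setting.

## 3 Model and Consumer Behavior

### 3.1 Model Setup

There is an infinite list of identical sellers and a unit mass of risk-neutral consumers. Each consumer keeps at most one product and has an outside option of zero. A visit costs $s>0$. Section 4.3 considers finite lists.

A product's value is
$$v=\xi_0+\xi_1+\dots+\xi_T,\qquad T\ge1.$$
A visit, which is stage 0, reveals $\xi_0$ and the seller's terms. If the consumer orders, she learns $\xi_t$ in period $t$ of the trial. Signals are private and independent across stages and products.

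**Assumption 1 (Log-Concave Learning).** With probability $\alpha_t\in(0,1]$, the signal $\xi_t$ is drawn from a log-concave density $f_t$. Otherwise it reveals a mismatch, written $\xi_t=-\infty$, and the product is never kept.

The densities may differ across stages. Normal, logistic, uniform, exponential, and extreme-value densities all qualify.

A kept unit costs the seller $c$. A unit returned after period $t$ costs the seller $\rho_t$, net of salvage, and costs the consumer a hassle $h_t$. Set $\rho_0=h_0=0$. The social cost of a return is $K_t=\rho_t+h_t$, and we assume $0=K_0\le K_1\le\dots\le K_T$. Write
$$\kappa_t=K_t-K_{t-1},\qquad \gamma=c-K_T.$$
Let $\ell$ be the last stage reached, and let $x\in\{0,1\}$ indicate that the product is kept. A kept product stays through the whole trial, so $x=1$ implies $\ell=T$. The joint payoff from a visit, before the search cost, is
$$(v-c)x-K_\ell(1-x)=(v-\gamma)x-K_\ell .$$

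Each seller commits to a *mechanism*. After each signal, the consumer and the mechanism exchange messages. The mechanism then ends the relationship or moves to the next stage, possibly at random. At stage $T$ it determines $x$. Payments in either direction may depend on all messages and lotteries. We require only that payments are integrable and that the consumer has a sequentially optimal strategy. Her *outlay* $O$ is her total net payment plus any hassle she incurs.

A *return right with share* $\sigma\ge0$ imposes two restrictions:

1. Immediately after any signal, the consumer may end the relationship without keeping the product.
2. Whenever the relationship ends at stage $t$ with $x=0$, her outlay is at most $\sigma K_t$.

At $\sigma=1$, the seller may charge at most its own loss $\rho_t$ for a return. With $T=1$, mandatory full refunds correspond to $\sigma=h_1/K_1$. Laissez-faire, written $\sigma=\infty$, requires only that leaving at stage 0 be free.

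Let $V$ be the consumer's value from continuing to search. A mechanism generates a surplus $u=E[(v-V)x-O]$, a retention probability $d=E[x]$, and a profit per visit
$$\pi=E[(v-\gamma-V)x-K_\ell]-u. \tag{1}$$

An *active equilibrium* consists of a value $V\ge0$, a distribution of mechanisms across sellers, and consumer behavior, such that:

- the consumer responds optimally to any mechanism, taking $V$ as given;
- each mechanism in use maximizes $\pi$ among permitted mechanisms;
- the average of $u$ is $s$, and she searches until she keeps a product.

This is the usual stationary equilibrium with passive beliefs. We set aside equilibria in which nobody searches.

### 3.2 Consumer Behavior

A *cost-based contract* charges a price $p$ for a kept unit and $\rho_t$ for a unit returned after period $t$. It leaves every decision to the consumer. The seller earns $(p-c)x$, and the consumer maximizes
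$$E[(v-z)x-K_\ell],\qquad z=V+\gamma+(p-c).$$
Her stopping problem is solved by the recursion
$$w_T(y)=y^+,\qquad G_t(y)=\alpha_t\int w_t(y+\xi)f_t(\xi)\,d\xi,\qquad w_{t-1}=(G_t-\kappa_t)^+ . \tag{2}$$
She moves from stage $t-1$ to stage $t$ when $G_t(\xi_0+\dots+\xi_{t-1}-z)>\kappa_t$. Her surplus and, by the envelope theorem, her retention probability are
$$U(z)=G_0(-z),\qquad D(z)=G_0'(-z).$$
Any mechanism induces a randomized stopping rule. Hence every mechanism satisfies
$$E[(v-z)x-K_\ell]\le U(z)\qquad\text{for all }z. \tag{3}$$

Define $a$ by $U(a)=s$, and put $W^*=a-\gamma$. We assume $W^*>0$, so that the market is worth operating.

**Proposition 1 (First Best).** *Consider a planner who sees each signal when the consumer does, may run several trials at once, and may revisit sellers freely. Among policies with a finite expected number of visits, maximal welfare is $W^*$. It is attained by applying rule (2), with $z=a$, to one product after another.*

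Lemma B.1 shows that $D(z)=\Phi(U(z))$ for a nondecreasing concave function $\Phi$. This function gives the retention probability of a cost-based contract in terms of the surplus it delivers. No permitted mechanism retains more.

**Proposition 2 (Retention Bound).** *Under Assumption 1 and the right to return at cost, every mechanism satisfies*
$$d\le\Phi(u).$$

A seller could ordinarily raise retention by collecting money early and making the product cheap to keep later. The return right prevents this directly. The difficulty is to show that menus and lotteries cannot reproduce the effect.

The proof assigns to each consumer the posted price that would leave her as well off as the mechanism does. The return right forces this equivalent price to be nondecreasing in her signal. Screening can therefore only shift surplus toward consumers with low signals. Under log-concavity, such a shift cannot raise total retention. The resulting bound has the same form at every stage, so it passes backward from the last trial period to the visit.

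## 4 Equilibrium and the Value of Prominence

### 4.1 Pricing and Efficiency under the Right to Return at Cost

We begin with a single seller facing an arbitrary outside value. The case $V=0$ is monopoly.

**Proposition 3 (Optimality of a Posted Price).** *Let Assumption 1 hold, let $\sigma=1$, and fix $V$. For every mechanism with positive profit, some cost-based contract gives the consumer the same expected surplus and gives the seller at least as much profit. In particular, a cost-based contract is optimal among all mechanisms.*

Return costs may be zero in this result. It then says that a posted price is optimal against any buyer who can withdraw freely and whose valuation follows a random walk with log-concave increments.

Now consider an active equilibrium under any $\sigma$. Averaging over sellers, define
$$\lambda=W^*-V,\qquad L=s-E[(v-a)x-K_\ell].$$
By (3), $L\ge0$. It is the efficiency loss per visit. Since the average surplus is $s$, equation (1) becomes
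$$\pi=\lambda d-L. \tag{4}$$
A seller can refuse to trade, so $\pi\ge0$. If $d=0$, then $L\ge s$ and $\pi<0$. Hence $d>0$ and $\lambda\ge0$. The expected number of visits is $1/d$, so welfare is
$$V+\frac{\pi}{d}=W^*-\frac{L}{d}. \tag{5}$$

Let $\lambda^*=D(a)/|D'(a+)|$, with $\lambda^*=\infty$ if this right derivative is zero.

**Proposition 4 (First-Best Implementation).** *Let Assumption 1 hold and let $\sigma=1$.*

*(i) Every active equilibrium attains the first-best welfare $W^*$.*

*(ii) An active equilibrium exists if and only if $W^*\ge\lambda^*$. In that case there is one in which every seller offers the cost-based contract with price $c+\lambda^*$, and $V=W^*-\lambda^*$.*

Equation (4) explains the result. The planner wants to minimize $L$. A seller also values retention, because a consumer who leaves takes the markup to a rival. The seller would accept some inefficiency in exchange for a higher $d$. By Proposition 2, no such exchange is available: at the equilibrium surplus, the efficient contract already maximizes $d$.

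The condition in part (ii) says that the markup does not drive consumers out of the market. The proof also shows that it holds for all sufficiently small search costs.

### 4.2 Other Return Rights and the Platform's Choice

**Assumption 2 (Strictness).** The cost $K_1$ is positive, $f_0$ and $f_1$ are positive on $\mathbb R$, and $f_0$ has a strictly increasing hazard rate.

Normal, logistic, and extreme-value signals meet the distributional conditions.

**Proposition 5 (Inefficiency of Other Rights).** *Let Assumptions 1 and 2 hold.*

*(i) If $\sigma\ne1$, every active equilibrium has welfare strictly below $W^*$.*

*(ii) In every active laissez-faire equilibrium, the expected numbers of visits, orders, and returns are all strictly below their first-best levels.*

When $\sigma<1$, trials are too cheap to support efficient decisions. When $\sigma>1$, a seller gains by adding a small nonrefundable charge to the efficient contract. Its gain from consumers who still order exceeds its loss on marginal consumers, who are the least likely to keep the product.

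The same calculation shows that Proposition 4 needs some restriction on signals. If the hazard rate of $\xi_0$ were strictly decreasing above the order cutoff, the derivative (A.5) would be negative. Sellers would then subsidize returns, which a return right does not prevent.

Suppose now that a platform chooses $\sigma$, a commission or subsidy $q$ per kept unit, and a fee for each position. A seller accepts a position if the fee does not exceed its operating profit there. Consumers and sellers can stay out, so no platform policy can raise more than $W^*$.

**Corollary 1 (Platform's Return Policy).** *Let Assumption 1 hold and let $\lambda^*<\infty$. With $\sigma=1$ and $q=W^*-\lambda^*$, there is an equilibrium in which commissions and position fees total $W^*$. Under Assumption 2, every $\sigma\ne1$ yields strictly less in every active equilibrium, whatever the commission and fees.*

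In this equilibrium, position $j$ is worth $\lambda^*D(a)[1-D(a)]^{j-1}$. The return right makes the surplus as large as possible, and the other two instruments collect it.

### 4.3 Detrimental Prominence

In the stationary market all visitors are alike, so extra traffic cannot hurt. The reversal found by Li, Yu, and Zhang (2024) requires a finite list, in which early sellers meet consumers with better alternatives. We therefore consider $n\ge2$ sellers, one trial period, and posted contracts.

Visiting seller $i$ costs $s_i\ge0$ and reveals its contract and a signal $\theta_i$. The signal may have *any* distribution on $[-\infty,\infty)$ with $E[\theta_i^+]<\infty$ and $\Pr(\theta_i>-\infty)>0$. Ordering reveals the value $\theta_i+\varepsilon_i$, where $\varepsilon_i$ has a log-concave density and survival function $\bar F$. All draws are independent. Distributions and costs may differ across sellers, and we suppress those subscripts.

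Let $K=\rho+h$ with $h>0$, and let $\eta=c-\rho$ be the salvage value. Each seller chooses a price $p$ and a refund $r\in[\eta,p]$, subject to the return right
$$\tau\equiv p-r+h\le\sigma K.$$
We assume $\sigma K\ge h$, so that a full refund is permitted. Put $m=r-\eta$ and $k=p-\tau=m+\gamma$. In effect, the consumer pays $\tau$ to try the product and another $k$ to keep it. The seller earns $\tau-K$ on each order and another $m$ if it is kept.

Consumers have passive beliefs, may hold several products, and may revisit sellers freely. Define $b$ by $E(\varepsilon_i-b)^+=\tau$. The indices for keeping, ordering, and visiting are $C_i$, $B_i$, and $A_i$, where
$$C_i=\theta_i+\varepsilon_i-k,\qquad B_i=\theta_i+b-k,\qquad E\big(\min\{B_i,C_i\}-A_i\big)^+=s_i .$$
The last expectation uses the consumer's belief about the contract, and $A_i=\infty$ if $s_i=0$.

By the index theorem for independent multistage alternatives, it is optimal always to take the available step with the highest index, and to quit when no index is positive (Weitzman 1979; Dumitriu, Tetali, and Winkler 2003; Kleinberg, Waggoner, and Weyl 2016). Consumers follow this rule and break ties by the platform's ranking.

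A *promotion* of seller $i$ moves it weakly up the ranking, weakly lowers $s_i$, and weakly raises the other search costs. Rivals' contracts and consumers' beliefs stay fixed. The change in profit is what the seller would bid for better placement on a single query.

**Proposition 6 (The One-Half Threshold).** *Suppose $\sigma\ge1/2$.*

*(i) In any equilibrium, pure or mixed, consider a best-response contract that attracts orders with positive probability. Each order yields nonnegative expected profit, conditional on the consumer's signal and on all rivals' draws. No promotion lowers the profit from this contract.*

*(ii) Let sellers $i$ and $j$ have the same costs and distributions, with $i$ ranked above $j$ and $s_i\le s_j$. In any pure equilibrium with $\tau_i=\tau_j$ and $p_i\le p_j$, seller $i$ earns at least as much as seller $j$.*

*Suppose instead that $\sigma<1/2$.*

*(iii) For every $n\ge2$ and all common costs with $\sigma K\ge h$, there is a market of identical sellers with a pure equilibrium in which profits by position satisfy*
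$$0<\pi_1<\pi_2<\dots<\pi_n .$$
*All sellers use the same contract, so moving up strictly lowers profit.*

A seller that loses money on its marginal order wants to discourage it. If the cap is slack, it raises the return fee. If the cap binds, it can raise the price, which pays whenever $m$ is below the mean residual value $\tau/\bar F(b)$. A marginal loss can thus persist only if $m\bar F(b)\ge\tau$. But then the marginal order earns at least $2\tau-K$.

Part (ii) covers the familiar pattern in which the prominent seller is cheaper. Under mandatory full refunds, $\sigma\ge1/2$ means $h\ge\rho$. Promotion can then hurt only if a return costs the seller more than it costs the consumer. The benchmark of Li, Yu, and Zhang (2024), with $h\to0$, is the extreme case.

## 5 Extensions

### 5.1 Binary Pre-Order Signals

Efficiency does not require a rich pre-order signal. It also holds when a visit reveals only whether the product matches, as in Li, Yu, and Zhang (2024).

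**Corollary 2 (Binary Signals).** *Propositions 1, 2, and 4 remain true if $\xi_0=0$ with probability $\alpha_0$ and $\xi_0=-\infty$ otherwise.*

### 5.2 Heterogeneous Sellers

Let each seller on the infinite list independently have one of finitely many types. Type $j$ has probability $\omega_j$, is observed at the visit, and has its own costs and signals satisfying Assumption 1. Define $W^*$ by $\sum_j\omega_jU_j(a_j)=s$, where $a_j=\gamma_j+W^*$. Suppose that $W^*>0$, that $U_j(a_j)>0$, and that $\lambda_j=D_j(a_j)/|D_j'(a_j+)|$ is finite. Markups now differ, but commissions can offset the differences.

**Corollary 3 (Heterogeneous Sellers).** *With $\sigma=1$ and commissions $q_j=W^*-\lambda_j$, there is an active equilibrium that attains the first-best welfare $W^*$.*

## 6 Conclusion

Under log-concave learning, the right to return a product at cost removes every gain from dynamic screening. In a large market with identical sellers it implements the first best, and a platform with commissions and position fees can do no better than to adopt it. Keeping prominence valuable takes less. With posted contracts, it is enough that consumers can be made to bear half of the return cost.

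The efficiency theorem relies on a stationary continuation value. In a finite market, sellers with general mechanisms could also screen consumers by what they have found elsewhere, and the best return rule for that case remains open. Proposition 6 also leaves unranked the equilibrium profits of sellers whose contracts differ arbitrarily.

## References

Armstrong, M., and J. Vickers (2001). Competitive price discrimination. *RAND Journal of Economics* 32, 579–605.

Armstrong, M., J. Vickers, and J. Zhou (2009). Prominence and consumer search. *RAND Journal of Economics* 40, 209–233.

Ashlagi, I., C. Daskalakis, and N. Haghpanah (2016). Sequential mechanisms with ex-post participation guarantees. arXiv:1603.07229.

Bergemann, D., F. Castro, and G. Weintraub (2020). The scope of sequential screening with ex post participation constraints. *Journal of Economic Theory* 188, 105055.

Bird, D., L. Garrod, and C. Wilson (2024). Consumer protection versus competition: The case of mandatory refunds. MPRA Paper 122125.

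Choi, M., A. Dai, and K. Kim (2018). Consumer search and price competition. *Econometrica* 86, 1257–1281.

Courty, P., and H. Li (2000). Sequential screening. *Review of Economic Studies* 67, 697–717.

Dumitriu, I., P. Tetali, and P. Winkler (2003). On playing golf with two balls. *SIAM Journal on Discrete Mathematics* 16, 604–615.

Eső, P., and B. Szentes (2007). Optimal information disclosure in auctions and the handicap auction. *Review of Economic Studies* 74, 705–731.

Heumann, T. (2020). Information design and sequential screening with ex post participation constraint. *Theoretical Economics* 15, 319–359.

Hoffmann, F., R. Inderst, and S. Turlo (2018). Regulating cancellation rights with consumer experimentation. CRC TR 224 Discussion Paper 45.

Janssen, M., and C. Williams (2024). Consumer search and product returns in e-commerce. *American Economic Journal: Microeconomics* 16(2), 387–419.

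Karlin, S. (1968). *Total Positivity*. Stanford University Press.

Kleinberg, R., B. Waggoner, and E. G. Weyl (2016). Descending price optimally coordinates search. *ACM Conference on Economics and Computation*.

Krähmer, D., and R. Strausz (2015). Optimal sales contracts with withdrawal rights. *Review of Economic Studies* 82, 762–790.

Li, S., Y. Wu, J. Yu, and M. Zhang (2026). Who pays for product returns? Advertising and return policies. arXiv:2611.22370.

Li, S., J. Yu, and M. Zhang (2024). Product returns and the value of search prominence. arXiv:2410.06791.

Oi, W. (1971). A Disneyland dilemma: Two-part tariffs for a Mickey Mouse monopoly. *Quarterly Journal of Economics* 85, 77–96.

Petrikaitė, V. (2018). A search model of costly product returns. *International Journal of Industrial Organization* 58, 236–251.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum* 34, 335–343.

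Weitzman, M. (1979). Optimal search for the best alternative. *Econometrica* 47, 641–654.

Wolinsky, A. (1986). True monopolistic competition as a result of imperfect information. *Quarterly Journal of Economics* 101, 493–511.

Zhou, J. (2011). Ordered search in differentiated markets. *International Journal of Industrial Organization* 29, 253–262.

## A Omitted Proofs

The functions $\Phi_t$ and $\Psi_t$ are defined in Lemma B.1, and $\Phi=\Phi_0$.

### A.1 Proof of Proposition 1

Realized welfare equals
$$\sum_i\mathbf 1\{i\text{ visited}\}\big[(v_i-a)x_i-K_{\ell_i}-s\big]+W^*\sum_i x_i .$$
The decision to visit $i$ is independent of its signals. After the visit, information about other products acts as independent randomization in the stopping problem for $i$. By (3), each term of the first sum has expectation at most zero. Since $\sum_i x_i\le1$, welfare is at most $W^*$.

The stated policy makes each of these expectations zero. It keeps a product with probability one, because $D(a)>0$. ∎

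The same decomposition justifies treating $V$ as a fixed outside value in equilibrium. The consumer's payoff is the sum over visits of $(v_i-V)x_i-O_i-s$, plus $V\sum_i x_i$. Recall and parallel trials therefore cannot help her.

### A.2 Proof of Proposition 2

Consider a consumer about to see $\xi_t$, after any history. Let $\bar u$ be her conditional expectation of $(v-V)x-O+K_t$, and let $\bar d$ be her conditional retention probability. The return right gives $\bar u\ge0$. We prove by backward induction on $t$ that
$$\bar d\le\Phi_t(\bar u). \tag{A.1}$$
The case $t=0$ is the proposition.

After a mismatch, $\bar d=0$ and (A.1) holds. Otherwise let $y_0$ be the sum of her earlier signals, with $y_0=0$ when $t=0$. Put $g(y)=f_t(y-y_0)$, and let $I$ be the interior of the support of $g$.

*Step 1: The envelope condition.* Let $u_t(y)$ be her maximal expectation of $(v-V)x-O+K_t$ once she has seen $y=y_0+\xi_t$. She may leave at once, so $u_t\ge0$, including after a mismatch.

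A continuation plan specifies her messages as functions of later signals and of the mechanism's moves. Later signals are independent of $y$, and the mechanism observes only messages. The payoff of a fixed plan is therefore affine in $y$, with slope equal to its retention probability.

It follows that $u_t$ is convex, nondecreasing, and 1-Lipschitz. Her retention probability $d_t(y)$ is a subgradient of $u_t$, so $d_t=u_t'$ almost everywhere on $I$. Hence
$$\bar d=\alpha_t\int_I u_t'\,g,\qquad \bar u\ge\alpha_t\int_I u_t\,g. \tag{A.2}$$

*Step 2: A differential inequality.* We claim that
$$u_t'(y)\le\Psi_t(u_t(y))\quad\text{for almost every }y\in I. \tag{A.3}$$
For $t=T$ this says $u_T'\le1$.

For $t<T$, fix $y$ and define a random pair $(Y,Q)$ at the close of stage $t$. If the relationship ends, put $Y=K_{t+1}-O\ge0$ and $Q=0$. If it continues, let $(Y,Q)$ be the pair $(\bar u,\bar d)$ for stage $t+1$.

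In both cases $Q\le\Phi_{t+1}(Y)$, using the induction hypothesis in the second. Moreover, $E[Y]=u_t(y)+\kappa_{t+1}$ and $E[Q]=d_t(y)$. Since $\Phi_{t+1}$ is concave, Jensen's inequality gives
$$d_t(y)\le\Phi_{t+1}\big(u_t(y)+\kappa_{t+1}\big). \tag{A.4}$$
This proves (A.3).

*Step 3: Single crossing.* If $u_t$ vanishes on $I$, then $\bar d=0$ and we are done. Otherwise, since $G_t$ takes every positive value, we can choose $z$ such that
$$\Delta(y)=u_t(y)-w_t(y-z)\quad\text{satisfies}\quad\int_I\Delta\,g=0 .$$

Suppose that $\Delta(y_1)<0<\Delta(y_2)$ for some $y_1<y_2$ in $I$. Then $w_t(y-z)>0$ for all $y\ge y_1$. Choose $y_3\in(y_1,y_2)$ with $\Delta(y_3)=0$. Then $u_t>0$ on $[y_3,y_2]$, and the function
$$P(y)=y-w_t^{-1}(u_t(y))$$
is Lipschitz there. By Lemma B.1 and (A.3),
$$P'=1-\frac{u_t'}{\Psi_t(u_t)}\ge0$$
almost everywhere. But $P(y_3)=z$, while $\Delta(y_2)>0$ gives $P(y_2)<z$. This is a contradiction.

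Thus either $\Delta$ vanishes on $I$, or there is $\hat y\in I$ with $\Delta\ge0$ to its left and $\Delta\le0$ to its right.

*Step 4: Averaging.* We show that $\int_I\Delta'g\le0$. This is clear if $\Delta$ vanishes. Otherwise let $\beta$ be a supergradient of $\log g$ at $\hat y$.

By log-concavity, $g$ is locally Lipschitz on $I$, with $g'\ge\beta g$ to the left of $\hat y$ and $g'\le\beta g$ to its right. Hence $\Delta g'\ge\beta\Delta g$ almost everywhere. For $y_-<\hat y<y_+$ in $I$,
$$\int_{y_-}^{y_+}\Delta'g=\big[\Delta g\big]_{y_-}^{y_+}-\int_{y_-}^{y_+}\Delta g'\le-\beta\int_{y_-}^{y_+}\Delta g,$$
because the boundary term is nonpositive. As $[y_-,y_+]$ expands to $I$, the right side tends to zero.

Combining this with (A.2) gives
$$\bar d\le\alpha_t\int_I w_t'(y-z)g(y)\,dy=G_t'(y_0-z)=\Phi_t\big(G_t(y_0-z)\big).$$
Finally, $G_t(y_0-z)=\alpha_t\int_I u_tg\le\bar u$, and $\Phi_t$ is nondecreasing. This proves (A.1). ∎

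### A.3 Proof of Proposition 3

Take a mechanism with $\pi>0$. By (1) and $u\ge0$, we have $d>0$. Proposition 2 and $\Phi(0)=0$ then give $u>0$. Choose $z$ with $U(z)=u$. By (1) and (3),
$$\pi=E[(v-z)x-K_\ell]-U(z)+(z-\gamma-V)d\le(z-\gamma-V)d .$$
Hence $z-\gamma-V>0$. Proposition 2 gives $d\le D(z)$, so $\pi\le(z-\gamma-V)D(z)$. The right side is the profit from the cost-based contract with threshold $z$, which delivers surplus $u$.

The function $D$ is continuous, log-concave, and tends to zero, so it decays at least exponentially. Thus $(z-\gamma-V)D(z)$ attains a nonnegative maximum. ∎

### A.4 Proof of Proposition 4

*(i)* The average surplus is $s$. Proposition 2 and Jensen's inequality show that average retention satisfies $d\le\Phi(s)=D(a)$.

A seller can offer the cost-based contract with markup $\lambda=W^*-V$. Its threshold is $a$ and its profit is $\lambda D(a)$. Optimality and (4) give
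$$\lambda D(a)\le\pi=\lambda d-L\le\lambda D(a)-L .$$
So $L=0$, and welfare is $W^*$ by (5).

*(ii)* The last display shows that, in any active equilibrium, the markup $\lambda$ is optimal among cost-based contracts. The right derivative of $(z-a+\lambda)D(z)$ at $a$ is therefore nonpositive. This gives $\lambda\ge\lambda^*$, and $V\ge0$ gives $W^*\ge\lambda^*$.

Conversely, suppose $W^*\ge\lambda^*$ and put $V=W^*-\lambda^*$. Since $D=\Phi(U)$ and $U'=-D$, the left derivative of $\Phi$ at $s$ is $1/\lambda^*$. Concavity gives $\Phi(u)\le D(a)+(u-s)/\lambda^*$ for all $u\ge0$. By (1), (3), and Proposition 2, every permitted mechanism earns
$$\pi=E[(v-a)x-K_\ell]+\lambda^*d-u\le s+\lambda^*\Phi(u)-u\le\lambda^*D(a).$$
The cost-based contract with price $c+\lambda^*$ attains this bound and delivers $u=U(a)=s$. It is therefore an active equilibrium.

For the claim about small search costs, note that $W^*$ rises and $\lambda^*$ weakly falls as $s$ falls. Also, $\lambda^*$ is eventually finite, because $\Phi$ is continuous at zero and positive elsewhere, with $\Phi(0)=0$. If $D$ is everywhere positive, then $W^*\to\infty$ as $s\to0$. Otherwise $a$ tends to a finite point at which the concave function $\log D$ tends to $-\infty$, so $\lambda^*\to0$. ∎

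### A.5 Proof of Proposition 5

Write $\theta$ for a finite value of $\xi_0$. Let $\bar F_0$ be the survival function of $f_0$, and let $\mu=\bar F_0/f_0$, which is continuous and strictly decreasing. Define $y^*$ by $G_1(y^*)=K_1$. The efficient order cutoff is $\theta^*=a+y^*$. By Lemma B.1, $w_0'$ is zero below $y^*$, and is positive and strictly increasing above it.

*Part (i), $\sigma<1$.* Suppose an active equilibrium has $L=0$. For almost every mechanism in use and almost every $\theta$, the induced stopping rule then attains $w_0(\theta-a)$. Its retention probability is therefore $w_0'(\theta-a)$.

By Step 1 of Section A.2, $u_0(\theta)=w_0(\theta-a)+C$ for a constant $C$. Letting $\theta\to-\infty$ shows that $C\ge0$. The mechanism delivers surplus at least $s+\alpha_0C$, while the average surplus is $s$. So $C=0$ for almost every mechanism, and
$$d_0(\theta)=\Phi_1\big(u_0(\theta)+K_1\big)\quad\text{for almost every }\theta>\theta^*.$$

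Now take any continuation that follows an order, and add $(1-\sigma)K_1$ to all its outlays. Behavior within the continuation is unchanged. It satisfies the right to return at cost, since $\sigma K_t+(1-\sigma)K_1\le K_t$ for $t\ge1$. Hence (A.1) gives $\bar d\le\Phi_1(\bar u-(1-\sigma)K_1)$.

Repeat Step 2 at stage 0 with $Y$ reduced by $(1-\sigma)K_1$, which leaves it nonnegative. This yields
$$d_0(\theta)\le\Phi_1\big(u_0(\theta)+\sigma K_1\big).$$
Since $\Phi_1$ is strictly increasing and $K_1>0$, this is a contradiction.

*Part (i), $\sigma>1$.* Suppose $L=0$. Then $d=D(a)$ and $\pi=\lambda D(a)$, so the cost-based contract with markup $\lambda$ is optimal.

Let $\nu$ be the finite measure whose distribution function is $w_0'$. It is carried by $[y^*,\infty)$ and has positive mass above $y^*$. By Fubini's theorem, $D(z)=\alpha_0\int\bar F_0(z+y)\,\nu(dy)$. The first-order condition for the price gives
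$$\lambda=\frac{\int\mu(a+y)f_0(a+y)\,\nu(dy)}{\int f_0(a+y)\,\nu(dy)}<\mu(\theta^*).$$

Add a nonrefundable charge $\delta$ to every order. This is permitted for $\delta\le(\sigma-1)K_1$. Behavior after ordering is unchanged, and the order cutoff becomes $a+y(\delta)$, where $G_1(y(\delta))=K_1+\delta$. Profit is
$$\alpha_0\int_{a+y(\delta)}^\infty\big[\delta+\lambda G_1'(\theta-a)\big]f_0(\theta)\,d\theta .$$
Since $y'(0)=1/G_1'(y^*)$, its derivative at $\delta=0$ is
$$\alpha_0f_0(\theta^*)\big[\mu(\theta^*)-\lambda\big]. \tag{A.5}$$
This is positive, contradicting optimality. In both cases $L>0$, and (5) proves part (i).

*Part (ii).* Put $\psi(\theta)=\theta-\mu(\theta)-\gamma-V$. Step 1 of Section A.2 still applies at stage 0. Integration by parts gives $u\ge\alpha_0\int\mu\,d_0\,f_0$. By (1), every mechanism earns at most
$$\alpha_0\int E\big[(v-\gamma-V-\mu(\theta))x-K_\ell\mid\theta\big]f_0(\theta)\,d\theta\le\alpha_0\int w_0(\psi(\theta))f_0(\theta)\,d\theta .$$

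This bound is attained. Define $\theta^\circ$ by $\psi(\theta^\circ)=y^*$, and let $\hat u(\theta)=\int_{-\infty}^\theta w_0'(\psi(y))\,dy$. For each $\theta'\ge\theta^\circ$, offer the cost-based contract with markup $\mu(\theta')$ and a nonrefundable order deposit $w_0(\psi(\theta'))-\hat u(\theta')$. The deposit is nonnegative because $\psi$ rises at rate at least one.

A consumer with signal $\theta$ who orders under contract $\theta'$ obtains
$$\hat u(\theta')+\int_{\theta'}^{\theta}G_1'\big(y-\mu(\theta')-\gamma-V\big)\,dy .$$
Since $\mu$ is strictly decreasing and $G_1'$ is strictly increasing, this is below $\hat u(\theta)$ unless $\theta'=\theta$. Consumers above $\theta^\circ$ therefore select their own contracts. Consumers below it, and mismatched consumers, do not order.

Every optimal mechanism must thus attain the bound. Up to null sets, it induces an order exactly when $\theta>\theta^\circ$ and has retention
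$$d^\circ(\theta)=w_0'\big(\theta-a+\lambda-\mu(\theta)\big).$$
It also delivers $u=\alpha_0\int\mu\,d^\circ f_0$. Efficient retention is $d^*(\theta)=w_0'(\theta-a)$, and $U(a)=\alpha_0\int\mu\,d^*f_0$. Both surpluses equal $s$, so
$$\int\mu\,(d^\circ-d^*)f_0=0. \tag{A.6}$$

If $\lambda\ge\mu(\theta^*)$, then $d^\circ>d^*$ above $\theta^*$, while $d^*=0$ below it. This contradicts (A.6). Hence $\lambda<\mu(\theta^*)$, which implies $\theta^\circ>\theta^*$. The order probability per visit, denoted $S$, is strictly below its efficient level.

Next, $(\lambda-\mu)(d^\circ-d^*)\ge0$, with strict inequality just above $\theta^*$. Integrating and using (A.6) gives $\lambda[d-D(a)]>0$. Since $\lambda\ge0$, we have $d>D(a)$.

Expected visits, orders, and returns are $1/d$, $S/d$, and $S/d-1$. All three are strictly below their efficient levels. ∎

### A.6 Proof of Corollary 1

A commission replaces the seller's cost $c$ by $c+q$. It leaves $a$, $\lambda^*$, and the definition of $L$ unchanged. The preceding arguments apply with $\lambda=W^*-q-V$, and welfare including commissions is still $W^*-L/d$.

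With $\sigma=1$ and $q=W^*-\lambda^*$, Proposition 4 gives an equilibrium with $V=0$. Position $j$ earns $\lambda^*D(a)[1-D(a)]^{j-1}$. Charging these amounts raises $\lambda^*$, so total revenue is $W^*$.

Under Assumption 2 and $\sigma\ne1$, the proof of Proposition 5(i) gives $L>0$. Revenue is at most welfare, which is then below $W^*$. ∎

### A.7 Proof of Proposition 6

We use the effective-value description of index policies (Kleinberg, Waggoner, and Weyl 2016; Choi, Dai, and Kim 2018). Let
$$Z_i=\max\Big\{0,\ \max_{j\ne i}\min\{A_j,B_j,C_j\}\Big\}.$$
Say that an index of seller $i$ *beats* $Z_i$ if it is positive and exceeds each rival's minimum index, with ties settled by rank.

A step at seller $i$ is taken exactly when its index and all earlier indices of $i$ beat $Z_i$. Otherwise the consumer first keeps a rival's product or quits. Thus she orders exactly when $\min\{A_i,B_i\}$ beats $Z_i$.

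Put $y=k+Z_i-\theta_i$. An order requires $y\le b$, and a visitor with $y<b$ always orders. Conditional on $\theta_i$ and the rivals' draws, an order yields expected profit
$$\varphi(y)=\tau-K+m\bar F(y).$$
This is continuous and nonincreasing in $y$. A deviation by seller $i$ affects neither $A_i$ nor $Z_i$.

*(i)* Suppose that $\varphi(b)<0$. We construct a deviation that creates no new orders and strictly raises the profit from every consumer who originally ordered.

If $\tau<\sigma K$, raise $\tau$ slightly while holding $m$ and $k$ fixed. The cutoff falls to some $b'$ with $\varphi(b')<0$. Every remaining order pays more. Every lost order had $y\ge b'$ and was unprofitable.

If $\tau=\sigma K$, then $\tau\ge K/2$, so
$$m\bar F(b)<K-\tau\le\tau .$$
Thus $m<R$, where $R=\tau/\bar F(b)$. The hazard rate $H$ of $\varepsilon_i$ is nondecreasing. For $y\le b$, it follows that
$$H(y)\,\tau=H(y)\int_b^\infty\bar F\le\bar F(b),$$
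so $H(y)\le1/R$.

Now raise the price and the refund by $\delta>0$, where $m+\delta<R$ and $\varphi(b-\delta)<0$. Every lost order had $y\ge b-\delta$ and was unprofitable. Every remaining order has $y+\delta\le b$, and
$$(m+\delta)\bar F(y+\delta)\ge(m+\delta)e^{-\delta/R}\bar F(y)>m\bar F(y).$$
The last inequality holds because $te^{-t/R}$ is strictly increasing on $[0,R]$.

Either deviation contradicts optimality. Hence $\varphi(y)\ge\varphi(b)\ge0$ for all $y\le b$.

A promotion weakly raises $A_i$, weakly lowers $Z_i$, and improves tie-breaking. It preserves each existing order and weakly lowers its $y$. Any added order has nonnegative profit. Total profit cannot fall.

*(ii)* If $j$ has no orders, the claim follows from (i). Otherwise let $i$ deviate to $j$'s contract, and interchange the two sellers' draws.

The hypotheses give $A_i\ge A_j$, $b_i=b_j$, and $k_i\le k_j$. So seller $i$ has a weakly higher visit index and a better rank than $j$ had, and faces a weakly lower $Z$. By the argument for promotions, the deviation earns at least $\pi_j$. Hence $\pi_i\ge\pi_j$.

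*(iii)* Put $\tau=\sigma K\in(0,K/2)$. Let $\theta_i=0$, and let $\varepsilon_i$ be exponential with mean $M$ and distribution function $F$. Choose $M$ so large that
$$k\equiv M+\gamma>0,\qquad Me^{-k/M}>K .$$
Let every search cost be $s=K-2\tau-\delta$, where $0<\delta\le K/2-\tau$. We show that the contract with outlay $\tau$ and $m=M$ is an equilibrium for small $\delta$.

Define $b$ and $a$ by $Me^{-b/M}=\tau$ and $Me^{-a/M}=\tau+s$. Then $b>a>k$, and every visit index is $A=a-k$. Consumers search in rank order, every visitor orders, and $Z_i\in[0,A]$. A visitor with $Z_i=z$ yields
$$\chi(z)=\tau-K+Me^{-(k+z)/M}.$$
This function is decreasing, with $\chi(0)>\tau$ and $\chi(A)=-\delta$.

Position $j$ is visited when all earlier values are below $a$. Therefore
$$\pi_j=E\big[\chi(Z_j)\mathbf 1\{Z_j<A\}\big]-\delta\big[F(a)^{j-1}-F(a)^{n-1}\big].$$
The first term is common to all positions, so $\pi_j$ is strictly increasing in $j$. The event $Z_j=0$ has probability $P_0=F(k)^{n-1}>0$, which does not depend on $\delta$. Hence $\pi_1\ge\tau P_0-\delta>0$ for small $\delta$.

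It remains to exclude all deviations $(\tau',m')$ with $\tau'\le\tau$ and $m'\ge0$. An order from a visitor with $Z_j=z$ then yields at most
$$\chi(z)-(1-\beta)Me^{-(k+z)/M},\qquad \beta=\frac{m'}{M}e^{1-m'/M}\le1 .$$
If $m'-M<b-a$, every visitor still orders, so the deviation is not profitable.

Otherwise,
$$\frac{m'}{M}-1\ge\log\frac{K-\tau-\delta}{\tau}\ge\log\frac{K}{2\tau}>0 .$$
Thus $\beta\le\bar\beta<1$, where $\bar\beta$ does not depend on $\delta$. Whether or not a visitor orders, the seller gains at most $\delta$ from her. It loses at least $\min\{\tau,(1-\bar\beta)K\}$ on each visitor with $Z_j=0$. The change in profit is at most
$$\delta-P_0\min\{\tau,(1-\bar\beta)K\},$$
which is negative for small $\delta$. ∎

### A.8 Proofs of Corollaries 2 and 3

For Corollary 2, $G_0=\alpha_0w_0$. Hence $D=\Phi(U)$ wherever $U>0$, with
$$\Phi(u)=\alpha_0\Phi_1(u/\alpha_0+\kappa_1).$$
This function is concave and nondecreasing on $[0,\infty)$. Inequality (A.4) at stage 0 uses only the later densities. It gives
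$$d=\alpha_0d_0(0)\le\Phi(\alpha_0u_0(0))\le\Phi(u).$$
The proofs of Propositions 1 and 4 then apply unchanged.

For Corollary 3, set $V=0$. As in Section A.4, a seller of type $j$ earns
$$E[(v-a_j)x-K_\ell]+\lambda_jd-u\le\lambda_jD_j(a_j).$$
The cost-based contract with price $c_j+W^*$ attains the bound and has threshold $a_j$. The average consumer surplus is $\sum_j\omega_jU_j(a_j)=s$, so this is an active equilibrium. The decomposition in Section A.1, with $a_j$ in place of $a$, shows that it attains the first best. ∎

## B Auxiliary Lemma

**Lemma B.1 (Concavity of the Retention Function).** *Let Assumption 1 hold.*

*(i) Each $G_t$ is continuously differentiable, convex, and nondecreasing, with limits $0$ at $-\infty$ and $\infty$ at $+\infty$. Its derivative is log-concave.*

*(ii) We have $G_t'=\Phi_t(G_t)$ for a continuous, nondecreasing, concave function $\Phi_t$ on $[0,\infty)$ with $\Phi_t(0)=0$.*

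*(iii) Wherever $w_t>0$, we have $w_t'=\Psi_t(w_t)>0$. Here $\Psi_T=1$, and $\Psi_t(u)=\Phi_{t+1}(u+\kappa_{t+1})$ for $t<T$.*

*(iv) If $f_t$ is positive on $\mathbb R$, then $G_t'$ and $\Phi_t$ are strictly increasing.*

*Proof.* Suppose that $w_t$ is convex, nondecreasing, and 1-Lipschitz, has limits $0$ and $\infty$, and has a log-concave version of its derivative. This holds for $t=T$.

Log-concave densities have finite means, so $G_t$ inherits the convexity, monotonicity, Lipschitz bound, and limits. Its derivative
$$G_t'(y)=\alpha_t\int w_t'(y+\xi)f_t(\xi)\,d\xi$$
is continuous, being a convolution of a bounded function with an integrable one. It is log-concave because convolution preserves log-concavity (Prékopa 1973).

For $t\ge1$, we have $w_{t-1}'=G_t'\,\mathbf 1\{G_t>\kappa_t\}$ almost everywhere. This is a log-concave function restricted to an interval. The induction therefore continues, which proves (i).

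By convexity and the limit at $-\infty$, $G_t'$ is positive exactly where $G_t$ is positive, and it tends to zero as $G_t$ does. So $\Phi_t=G_t'\circ G_t^{-1}$ is well defined on $(0,\infty)$, is nondecreasing, and extends continuously to $\Phi_t(0)=0$.

This function is locally Lipschitz on $(0,\infty)$. Its right derivative at $G_t(y)$ equals the right derivative of $\log G_t'$ at $y$, which is nonincreasing. This proves (ii). Part (iii) follows from (2).

Finally, $w_t'$ is nondecreasing and nonconstant. Averaging its translates against an everywhere positive density gives a strictly increasing function, which proves (iv). ∎
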